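\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\title[Equilibria on Traffic Networks]
{A Short Proof of the Existence of Equilibria for Traffic Flow on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a conservation law model of traffic on a road network, in which
several groups of drivers select their routes and departure times. Bressan and
Han proved that a Nash equilibrium exists, and that in every equilibrium the
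departure rates are bounded and compactly supported. We give a simpler proof
under the same assumptions. The equilibrium and the traffic it generates are
found together, as a Schauder fixed point of one explicit map acting on
cumulative counts of drivers. Departures are updated by a running maximum, which
is Lipschitz continuous because the roads have finite capacity.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in dynamic traffic assignment is to show that selfish choices of
route and departure time can be in equilibrium, in the sense of Wardrop's first
principle \cite{W}. For the Lighthill--Whitham--Richards model \cite{LW,Ri},
Bressan and Han solved this problem first on a single road \cite{BH1,BH2}, and
then on an arbitrary network \cite{BH}. The present paper gives a short proof of
the main result of \cite{BH}, Theorem~4.1 there. The existence of global optima,
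which is proved in \cite{BH} by a separate argument, is not discussed here.

The network has $m$ nodes and finitely many directed arcs. On an arc $e$ of
length $L_e>0$, the density of cars obeys
\begin{equation}\label{claw}
\rho_t+[\rho\,v_e(\rho)]_x=0,
\end{equation}
where the speed $v_e$ is continuous and nonincreasing, with $v_e(0)>0$. Cars
that cannot enter an arc at once wait in a first-come first-serve queue at its
entrance.

There are $n$ groups of drivers. Group $k$ has size $G_k$, an origin and a
destination. A member who departs at time $\tau^d$ and arrives at time $\tau^a$
pays $\vp_k(\tau^d)+\psi_k(\tau^a)$. By a \emph{route} $r$ we mean a group $k$
together with a path without loops from its origin to its destination. The set
$\RR_k$ of routes of group $k$ is assumed to be nonempty. We write $N$ for the
total number of routes, and $G\doteq G_1+\dots+G_n$.

\begin{definition}
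A {\bf distribution function} is a bounded, nondecreasing, left-continuous
function on $\R$ with limit $0$ at $-\infty$. The departures along a route $r$
are described by such a function: $U_r(t)$ counts the drivers who start before
time $t$. The family $(U_r)$ is {\bf admissible} if
$\sum_{r\in\RR_k}U_r(+\infty)=G_k$ for every $k$.
\end{definition}

An admissible family is a Nash equilibrium if a change of route or departure
time benefits nobody. To construct one, Bressan and Han first study the
continuity of the arrival times as functions of the departure rates. They then
cap the rates, discretize time, solve finite dimensional variational
inequalities, pass to the limit, and show by an exchange argument that the cap
does no harm. Han, Friesz and Yao \cite{HFY} treat point queues in a similar way.
Discretization can be avoided by using infinite dimensional variational
inequalities, as in \cite{CCL,GH}. This still requires the weak-strong continuity
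of the network dynamics. Moreover, with departure time choice,
\cite[Theorem 3.5]{GH} yields an equilibrium subject to a cap, which must then be
removed. The theorem of Meunier and Wagner \cite{MW} involves no cap, but assumes
that exit times are continuous for every inflow measure. In the present model
this fails when the inflow has an atom.

Our proof needs none of these steps. It has three ingredients.
\begin{itemize}
\item Let $\Phi_r(t)$ be the cost of departing at time $t$ along $r\in\RR_k$. In
equilibrium $\Phi_r\geq c_k$ for some constant $c_k$, and $U_r$ grows only where
equality holds. We express these two conditions by the single equation
\begin{equation}\label{refl}
U_r(t)=\sup_{s\leq t}\Big[U_r(s)+\lambda\big(c_k-\Phi_r(s)\big)\Big]_+ ,
\end{equation}
where $\lambda>0$ and $[x]_+\doteq\max\{x,0\}$. This is Skorokhod's reflection
formula \cite{S}, used in the way that projections are classically used to turn
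variational inequalities into fixed point problems \cite{KS}.

\item If $\lambda$ is large, the right hand side of \eqref{refl} is automatically
Lipschitz continuous. Indeed, each additional driver delays those behind him, and
the resulting increase of $\lambda\Phi_r$ outweighs the increase of $U_r$. The
same mechanism gives the a priori bound on departure rates in \cite{BH}. Here it
provides a compact invariant set.

\item The counts of drivers at all nodes of each route are unknowns of the fixed
point problem. Hence continuity has to be checked only for a single arc, where
the exit time is given by a formula. Flow propagation and route choice are also
combined in one (set-valued) fixed point problem by Graf, Harks and Markl
\cite{GHM}, for a different notion of equilibrium.
\end{itemize}
To our knowledge, the use of \eqref{refl} to construct equilibria is new. Apart
from Ascoli's theorem, the only result we quote is Schauder's theorem: a
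continuous map of a nonempty compact convex subset of a Banach space into itself
has a fixed point \cite[Theorem 11.1]{GT}.

Section 2 recalls the model, and Section 3 contains the theorem and its proof.
For networks where queues spill back onto incoming roads, see \cite{BN}. Recent
results on the equilibrium for a single road can be found in \cite{BHM}.

\section{The traffic flow model}

The model and the assumptions are those of \cite[Section 2]{BH}.
\begin{itemize}
\item[{\bf (A1)}] Each flux $F_e(\rho)=\rho\,v_e(\rho)$ is continuous, concave
and nonnegative on an interval $[0,\bar\rho_e]$, and vanishes at its endpoints.
It increases strictly on $[0,\rho_e^*]$, and attains its maximum $F_e^{max}$ at
$\rho_e^*$.
\item[{\bf (A2)}] The costs $\vp_k,\psi_k$ are of class $C^1$, with $\vp_k'<0$
and $\psi_k'>0$. Moreover, $\vp_k(t)+\psi_k(t)\to+\infty$ as $|t|\to\infty$.
\end{itemize}
We set $M\doteq\max_e F_e^{max}$, and call $\mu_e\doteq L_e/v_e(0)$ the time
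needed to cross the empty arc $e$.

\subsection{Traffic flow along one arc}
Let the distribution function $U_e^-(t)$ count the drivers who reach the entrance
of $e$ before time $t$. The number of those who have left $e$ by time $t$ is
given by the Lax--Hopf formula for \eqref{claw}:
\begin{equation}\label{lax}
U_e^+(t)=\inf_{s\in\R}\big\{U_e^-(s)+K_e(t-s)\big\},\qquad
K_e(t)\doteq\max_{0\leq\rho\leq\rho_e^*}\big\{tF_e(\rho)-L_e\rho\big\}.
\end{equation}
(In \cite{BH}, $K_e(t)$ is written as $L_e\,g_e^*(t/L_e)$, where $g_e^*$ is the
Legendre transform of the inverse of $F_e$ on $[0,\rho_e^*]$.) The function $K_e$
is convex, nondecreasing and $M$-Lipschitz. Hence $U_e^+$ is nondecreasing and
$M$-Lipschitz as well.

Since $tF_e(\rho)-L_e\rho=\rho\,(t\,v_e(\rho)-L_e)$, we have $K_e(t)=0$ for
$t\leq\mu_e$ and $K_e(t)>0$ for $t>\mu_e$. By convexity, the restriction of $K_e$
to $[\mu_e,\infty)$ has a continuous increasing inverse
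\[
H_e:[0,\infty)\to[\mu_e,\infty).
\]

A driver who reaches the entrance at time $t$ leaves the arc when everyone ahead
of him has left, but not before $t+\mu_e$. If $U_e^-$ is continuous, his exit
time is thus
\begin{equation}\label{exit}
\tau_e(t)\doteq\min\big\{\theta\geq t+\mu_e\,;\ U_e^+(\theta)\geq U_e^-(t)\big\}.
\end{equation}
If $U_e^-$ jumps at $t$, the value $U_e^-(t)$ in \eqref{exit} is replaced by the
rank of the driver, a number in $[U_e^-(t),U_e^-(t+)]$.

We shall always have $U_e^-\leq NG$. Set $D\doteq\max_e H_e(NG)$. Then
$U_e^+(t+D)\geq U_e^-(t+)$, because in \eqref{lax} one has $K_e(t+D-s)\geq NG$
for $s\leq t$, and $U_e^-(s)\geq U_e^-(t+)$ for $s>t$. Whatever the rank, it
follows that
\begin{equation}\label{delay}
t+\mu_e\leq\tau_e(t)\leq t+D.
\end{equation}

\subsection{Traffic flow on the network}
Let $e(r,1),\dots,e(r,\ell)$ be the arcs of the route $r$, where
$1\leq\ell=\ell(r)\leq m$. Let $U_{r,j}(t)$ count the drivers on this route who
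have completed $j$ arcs before time $t$. Thus $U_{r,0}=U_r$ counts departures,
and $U_{r,\ell}$ counts arrivals. The inflow of an arc is
\begin{equation}\label{in}
U_e^-=\sum_{(r,j):\ e(r,j)=e}U_{r,j-1}\,.
\end{equation}
This sum has at most $N$ terms, because routes contain no loops. When the
departure distributions are continuous, the {\bf traffic pattern} $(U_{r,j})$ is
governed by \eqref{lax}, \eqref{exit} and \eqref{in}, together with
\begin{align}
\sum_{(r,j):\ e(r,j)=e}U_{r,j}&=U_e^+,\label{out}\\
U_{r,j}(\tau_e(t))&=U_{r,j-1}(t)\qquad\text{for }e=e(r,j),\ t\in\R.\label{fifo}
\end{align}
The last identity is the first-come first-serve rule. A driver of group $k$ who
starts at time $t$ along $r\in\RR_k$ has arrival time and cost
\begin{equation}\label{cost}
A_r(t)\doteq\tau_{e(r,\ell)}\circ\dots\circ\tau_{e(r,1)}(t),\qquad
\Phi_r(t)\doteq\vp_k(t)+\psi_k(A_r(t)).
\end{equation}

When the departure distributions have jumps, simultaneous departures must be put
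in order. This is done in \cite[Section 2.2]{BH} by means of prioritizing
functions. We need only two properties, which hold for every ordering.
\begin{itemize}
\item[{\bf (P1)}] Each $U_{r,\ell}$ is $M$-Lipschitz. Indeed, by \eqref{out} it
is one of several nondecreasing functions whose sum is $M$-Lipschitz.
\item[{\bf (P2)}] By \eqref{delay}, a trip that starts at time $t$ ends within
$[t,t+mD]$.
\end{itemize}

Label the drivers on route $r$ by $\beta\in(0,U_r(+\infty))$. Their departure and
arrival times are
\[
\tau_r^d(\beta)\doteq\inf\{t\,;\ U_{r,0}(t)\geq\beta\},\qquad
\tau_r^a(\beta)\doteq\inf\{t\,;\ U_{r,\ell}(t)\geq\beta\}.
\]

\begin{definition}
An admissible family $(U_r)$ is a {\bf Nash equilibrium} if there are constants
$c_1,\dots,c_n$ such that, for every $k$ and every $r\in\RR_k$,
\begin{align}
\vp_k(\tau_r^d(\beta))+\psi_k(\tau_r^a(\beta))&=c_k
 &&\text{for a.e. }\beta\in(0,U_r(+\infty)),\label{N1}\\
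\Phi_r(t)&\geq c_k&&\text{for all }t\in\R.\label{N2}
\end{align}
\end{definition}

\section{Nash equilibria}

\begin{theorem}[Bressan and Han]\label{main}
Assume {\rm(A1)--(A2)}, and let $G_1,\dots,G_n\geq0$ be given.
\begin{itemize}
\item[(i)] There exists a Nash equilibrium.
\item[(ii)] There are constants $T,\kappa$ such that, in every Nash equilibrium,
each $U_r$ is Lipschitz continuous and the departure rate $U_r'$ is bounded by
$\kappa$ and supported in $[-T,T]$.
\end{itemize}
\end{theorem}

We begin with a lemma about a single arc, whose index $e$ is omitted. The formula
for $\tau$ in \eqref{max} is a version of the sup-convolution formula in
\cite[Section 2.1]{BHM}. Norms are supremum norms on $\R$.

\begin{lemma}\label{arc}
Let $U^-$ be a continuous distribution function, with $U^-\leq NG$.
\begin{itemize}
\item[(a)] For all $t\in\R$,
\begin{equation}\label{max}
\tau(t)=\max_{t-D\leq s\leq t}\Big\{s+H\big(U^-(t)-U^-(s)\big)\Big\},
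\qquad U^+(\tau(t))=U^-(t).
\end{equation}
The map $\tau:\R\to\R$ is continuous, nondecreasing and onto. If $U^-$ varies
continuously in the supremum norm, so does $\tau$.
\item[(b)] If $V$ and $U^--V$ are distribution functions, there is a unique
function $V^+$ with $V^+\circ\tau=V$. It is nondecreasing and $M$-Lipschitz, and
depends continuously on $(U^-,V)$ in the supremum norm.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} Call $\sigma$ the maximum in \eqref{max}, and let it be attained at
$\bar s$. The choice $s=t$ gives $\sigma\geq t+\mu$. For $s<t-D$, the expression
in braces is less than $t$. Therefore
\[
U^-(s)+K(\sigma-s)\geq U^-(t)
\]
for all $s\leq t$, and trivially also for $s>t$. Equality holds at $\bar s$, so
$U^+(\sigma)=U^-(t)$. If $t+\mu\leq\theta<\sigma$, then, since $K$ increases
strictly on $[\mu,\infty)$,
\[
U^+(\theta)\leq U^-(\bar s)+K(\theta-\bar s)<U^-(\bar s)+K(\sigma-\bar s)=U^-(t).
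\]
Hence $\sigma=\tau(t)$, which proves \eqref{max}. Both continuity statements in
(a) follow from \eqref{max}, because $H$ is uniformly continuous on $[0,NG]$.
Finally, $\tau$ is nondecreasing by \eqref{exit}, and onto by \eqref{delay}.

\step{2} For $t\leq t'$, the second identity in \eqref{max} yields
\[
0\leq V(t')-V(t)\leq U^-(t')-U^-(t)\leq M\big(\tau(t')-\tau(t)\big).
\]
As $\tau$ is onto, $V^+$ is well defined, nondecreasing and $M$-Lipschitz. Given
a second pair $(\widetilde U^-,\widetilde V)$, we compare $V^+$ and
$\widetilde V^+$ at the point $\tau(t)$ and obtain
$\|V^+-\widetilde V^+\|\leq\|V-\widetilde V\|+M\|\tau-\widetilde\tau\|$.
\end{proof}

\begin{remark}\label{unique}
Continuous departure distributions that vanish up to some time $t_0$ generate at
most one traffic pattern. Indeed, by \eqref{fifo} all counts vanish up to $t_0$.
If two patterns agree up to a time $\theta$, so do their exit times, by
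\eqref{max}. By \eqref{fifo} and \eqref{delay}, the patterns then agree up to
$\theta+\min_e\mu_e$, and one can iterate.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf 1.} We may assume that all $G_k$ are positive, since an empty group
satisfies \eqref{N1}--\eqref{N2} with $c_k=\min(\vp_k+\psi_k)$. Set
$C\doteq\max_k\{\vp_k(0)+\psi_k(mD)\}$. By (A2) we can choose first $T>0$, then
$\lambda\geq1$, and then $\kappa$, so that for every $k$
\begin{align}
\vp_k(t)+\psi_k(t)&>C+2G&&\text{for }|t|\geq T,\label{T}\\
\lambda\,\psi_k'(t)&\geq M&&\text{for }t\in[-T,T+mD],\label{lam}\\
\lambda\,|\vp_k'(t)|&\leq\kappa&&\text{for }t\in[-T,T].\label{kap}
\end{align}
Since $\psi_k$ is increasing, (P2) implies
\begin{equation}\label{Phi}
\Phi_r(0)\leq C,\qquad \Phi_r(t)\geq\vp_k(t)+\psi_k(t)\qquad(r\in\RR_k,\ t\in\R).
\end{equation}

\step{2} We prove (ii), by the argument of \cite{BH}. In any equilibrium,
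$c_k\leq\Phi_r(0)\leq C$. By \eqref{T} and (P2), a driver whose label satisfies
\eqref{N1} departs within $[-T,T]$ and arrives within $[-T,T+mD]$. Let
$\beta<\beta'$ be two such labels on a route $r$, with departure times $d\leq d'$
and arrival times $a\leq a'$. Using (P1), \eqref{lam}, \eqref{N1} and \eqref{kap}
in this order, we find
\[
\beta'-\beta\leq M(a'-a)\leq\lambda\big(\psi_k(a')-\psi_k(a)\big)
=\lambda\big(\vp_k(d)-\vp_k(d')\big)\leq\kappa\,(d'-d).
\]
For $t<t'$, all labels in $(U_r(t),U_r(t'))$ depart within $[t,t']$, and almost
all of them satisfy \eqref{N1}. Hence $U_r(t')-U_r(t)\leq\kappa(t'-t)$, and $U_r$
is constant on each side of $[-T,T]$.

\step{3} To prove (i), let $\U$ be the set of all families $U=(U_{r,j})$,
$0\leq j\leq\ell(r)$, of nondecreasing functions $\R\to[0,G]$ such that
\begin{itemize}
\item $U_{r,j}$ vanishes on $(-\infty,-T]$ and is constant on $[T+jD,\infty)$;
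\item $U_{r,0}$ is $\kappa$-Lipschitz, and $U_{r,j}$ is $M$-Lipschitz for
$j\geq1$.
\end{itemize}
This set is nonempty and convex. By Ascoli's theorem it is compact in the
supremum norm.

An element $U\in\U$ need not be a traffic pattern. Nevertheless, it determines
inflows $U_e^-\leq NG$ by \eqref{in}, exit times $\tau_e$ by
\eqref{lax}--\eqref{exit}, and functions $A_r,\Phi_r$ by \eqref{cost}. By
Lemma~\ref{arc} and \eqref{delay}, each $A_r$ is continuous and nondecreasing,
with $t\leq A_r(t)\leq t+mD$. In particular, \eqref{Phi} still holds. The function
\[
Z_r(s)\doteq U_{r,\ell}(A_r(s))-\lambda\,\Phi_r(s)
\]
is therefore continuous, and tends to $-\infty$ as $|s|\to\infty$. We define a new
family $\wh U$ by
\begin{align}
\wh U_{r,j}(\tau_e(t))&=U_{r,j-1}(t)&&\text{for }j\geq1,\ e=e(r,j),\label{mapj}\\
\wh U_{r,0}(t)&=\sup_{s\leq t}\big[Z_r(s)+\lambda c_k\big]_+
 &&\text{for }r\in\RR_k.\label{map0}
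\end{align}
Here \eqref{mapj} is meaningful by Lemma~\ref{arc}(b). The constant $c_k$ is
chosen to make the new departures admissible:
\begin{equation}\label{mass}
\sum_{r\in\RR_k}\Big[\max_\R Z_r+\lambda c_k\Big]_+=G_k\,.
\end{equation}
As a function of $c_k$, the left hand side is continuous, has range $[0,\infty)$,
and increases strictly where it is positive. Hence \eqref{mass} has exactly one
solution.

\step{4} We claim that $\wh U\in\U$. For $j\geq1$ the required properties follow
from Lemma~\ref{arc}(b) and from $t\leq\tau_e(t)\leq t+D$. The function
$\wh U_{r,0}$ is nondecreasing, with values in $[0,G_k]$. From
\[
G\geq Z_r(0)+\lambda c_k\geq\lambda(c_k-C)
\]
we get $c_k\leq C+G$. Together with \eqref{T} and \eqref{Phi}, this gives
\begin{equation}\label{neg}
Z_r(s)+\lambda c_k<G-\lambda G\leq0\qquad\text{for }|s|\geq T.
\end{equation}
Thus $\wh U_{r,0}$ vanishes on $(-\infty,-T]$ and is constant on $[T,\infty)$.

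Next, let $-T\leq t\leq s\leq T$. The arrival times $a=A_r(t)$ and $a'=A_r(s)$
satisfy $-T\leq a\leq a'\leq T+mD$. Since $U_{r,\ell}$ is $M$-Lipschitz,
\eqref{lam} and \eqref{kap} imply the key estimate
\[
Z_r(s)-Z_r(t)\leq
\underbrace{M(a'-a)-\lambda\big(\psi_k(a')-\psi_k(a)\big)}_{\leq\,0}
+\lambda\big(\vp_k(t)-\vp_k(s)\big)\leq\kappa\,(s-t).
\]
Taking the supremum over $s\in[t,t']$, we obtain
$\wh U_{r,0}(t')\leq\wh U_{r,0}(t)+\kappa(t'-t)$ for $-T\leq t\leq t'\leq T$. This
proves the claim.

\step{5} The map $U\mapsto\wh U$ is continuous. For the components with $j\geq1$,
this is Lemma~\ref{arc}(b). By Lemma~\ref{arc}(a), the composition $A_r$ depends
continuously on $U$, uniformly on $[-T,T]$, and hence so does $Z_r$. By
\eqref{neg}, the variable $s$ can be restricted to $[-T,T]$ in
\eqref{map0}--\eqref{mass}. If all $Z_r$ change by at most $\delta$ on this
interval, then \eqref{mass} forces $\lambda c_k$ to change by at most $\delta$.
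Thus $\wh U_{r,0}$ changes by at most $2\delta$.

\step{6} By Schauder's theorem, there exists $U\in\U$ with $\wh U=U$. Its
departures $U_r=U_{r,0}$ are admissible by \eqref{mass}. Equation \eqref{mapj}
becomes \eqref{fifo}. Summing over the routes through $e$ and using \eqref{max},
we also obtain \eqref{out}. So $U$ is the traffic pattern generated by $(U_r)$;
see Remark~\ref{unique}. Iterating \eqref{fifo} along $r$ gives
\begin{equation}\label{cons}
U_{r,\ell}(A_r(s))=U_r(s),
\end{equation}
and therefore \eqref{map0} reduces to \eqref{refl}.

Choosing $s=t$ in \eqref{refl} yields $\Phi_r(t)\geq c_k$ for all $t$, which is
\eqref{N2}. Now let $0<\beta<U_r(+\infty)$ and $t=\tau_r^d(\beta)$, so that
$U_r(t)=\beta$ and $U_r(s)<\beta$ for $s<t$. The supremum in \eqref{refl} is
positive, and by \eqref{neg} it is attained at some $s\leq t$. For this $s$,
\[
\beta=U_r(s)+\lambda\big(c_k-\Phi_r(s)\big)\leq U_r(s).
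\]
This forces $s=t$ and $\Phi_r(t)=c_k$. Finally, $A_r$ is nondecreasing and onto,
so \eqref{cons} shows that $U_{r,\ell}$ first reaches the value $\beta$ at time
$A_r(t)$. Hence $\tau_r^a(\beta)=A_r(t)$, and \eqref{N1} holds.
\end{proof}

\begin{remark}
The assumption $\vp_k'<0$ was never used. On the other hand, $\psi_k'>0$ is
needed for the choice of $\lambda$ in \eqref{lam}. Like the proof in \cite{BH},
the argument says nothing about the uniqueness or the stability of equilibria.
\end{remark}

\end{document}
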